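# A short proof of asymptotic normality and optimality in entrywise estimation of large Gaussian graphical models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren, Sun, Zhang and Zhou (2015) showed that an entry of a $p\times p$ precision matrix with $k$-sparse columns has minimax estimation rate $\max\{n^{-1}k\log p,\,n^{-1/2}\}$. They also showed that a scaled lasso estimator attains this rate and is asymptotically efficient when $k=o(\sqrt n/\log p)$. We give a short, self-contained proof of their theorem, for the same estimators and penalty levels. For the upper bound, we impose a cardinality constraint on the scaled lasso and show that it is inactive. The rest is least squares on sparse vectors, with no compatibility condition or $\ell_1$ oracle inequality. For the lower bound, one explicit family of precision matrices and one scalar Gaussian integral give both terms of the rate. The proof also removes the assumption $n=O(p^\xi)$ from the statement on the minimax risk.

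## 1. Introduction

A Gaussian graphical model represents a vector $Z\sim\mathcal N_p(\mu,\Sigma)$ by a graph in which two coordinates are adjacent when they are dependent given all the others. The edges are the nonzero off-diagonal entries of the precision matrix $\Omega=(\omega_{ij})=\Sigma^{-1}$. Suppose that we observe $n$ independent copies of $Z$, with $p$ possibly much larger than $n$. How accurately can one entry $\omega_{ij}$ be estimated? When does classical normal inference for it remain valid?

Two lines of work address these questions. One corrects the bias of a regularized estimator, following Zhang and Zhang (2014); see the survey of Janková and van de Geer (2018). The other regresses $(Z_i,Z_j)$ on the remaining coordinates and inverts the covariance matrix of the residuals. This estimator was described by Sun and Zhang (2012b). Ren, Sun, Zhang and Zhou (2015) analyzed it and proved a matching lower bound. Their main theorem is the subject of this paper.

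For $M>1$, let
$$
\mathcal G_0(M,k)=\Big\{\Omega:\ \max_j\sum_{i=1}^p1\{\omega_{ij}\ne0\}\le k,\quad 1/M\le\lambda_{\min}(\Omega)\le\lambda_{\max}(\Omega)\le M\Big\},
$$
and put $\psi_n=\max\{n^{-1}k\log p,\ n^{-1/2}\}$. Both $p$ and $k$ may depend on $n$.

**Theorem 1.** *Fix $M>1$, $\nu>2$, $\varepsilon>0$ and $\delta\ge1$. Let $X^{(1)},\dots,X^{(n)}$ be i.i.d. $\mathcal N_p(\mu,\Omega^{-1})$, and suppose that*
$$
3\le k\le c_0n/\log p,\qquad p\ge k^\nu, \tag{1}
$$
*where $c_0=c_0(M,\varepsilon)>0$ is sufficiently small.*

(i) *For some constant $\epsilon_0>0$,*
$$
\inf_{i,j}\ \inf_{\hat\omega_{ij}}\ \sup_{\mathcal G_0(M,k)}\mathbb P\{|\hat\omega_{ij}-\omega_{ij}|\ge\epsilon_0\psi_n\}\ge\epsilon_0. \tag{2}
$$
*In addition, uniformly in $(i,j)$,*
$$
\inf_{\hat\omega_{ij}}\ \sup_{\mathcal G_0(M,k)}\mathbb E|\hat\omega_{ij}-\omega_{ij}|\asymp\psi_n. \tag{3}
$$

(ii) *Let $\hat\omega_{ij}$ be the estimator (7) below, based on either the scaled lasso (8) or its least squares refit (9). Then*
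$$
\lim_{(K,n)\to(\infty,\infty)}\ \max_{i,j}\ \sup_{\mathcal G_0(M,k)}\mathbb P\{|\hat\omega_{ij}-\omega_{ij}|\ge K\psi_n\}=0. \tag{4}
$$
*Write $F_{ij}=(\omega_{ii}\omega_{jj}+\omega_{ij}^2)^{-1}$ for the Fisher information and $\hat F_{ij}=(\hat\omega_{ii}\hat\omega_{jj}+\hat\omega_{ij}^2)^{-1}$. If $k=o(\sqrt n/\log p)$, the estimator is asymptotically efficient: uniformly in $(i,j)$ and $\Omega\in\mathcal G_0(M,k)$,*
$$
\sqrt{n\hat F_{ij}}\,(\hat\omega_{ij}-\omega_{ij})\xrightarrow{D}\mathcal N(0,1),\qquad \hat F_{ij}/F_{ij}\xrightarrow{P}1. \tag{5}
$$

This is Theorem 1 of Ren et al. (2015), except that they state (3) under the further assumption $n=O(p^\xi)$ for some $\xi>0$.

The original upper bound rests on the theory of the scaled lasso in Sun and Zhang (2012a). One verifies a compatibility condition for the random design on an $\ell_1$ cone. One then bounds the prediction error, the $\ell_1$ error and the error in the noise level. For the refit, a further argument bounds the size of the selected model.

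We bound the model size first, and this makes the other steps unnecessary. We minimize the scaled lasso criterion over models whose size is at most a constant multiple of $k$. The optimality conditions show that the constraint is inactive, so the unconstrained minimizers are sparse too. Every vector in the analysis is then sparse. A single comparison of sample and population inner products controls both the design and the remainder, for both estimators.

The original lower bound perturbs the covariance matrix, computes its spectrum and inverse, and treats the term $n^{-1/2}$ separately. We instead make a few coordinates noisy multiples of $Z_1+Z_2$. The precision matrix and the likelihood ratio can then be read off from the definition, and one calculation gives both terms of $\psi_n$.

Section 2 defines the estimators and states the two bounds behind Theorem 1. Section 3 states the regression results, and Section 4 discusses related work. Sections 5 and 6 contain the proofs. Apart from classical limit theorems, the only results we quote are a chi-square tail bound and the covering bound for a sphere.

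*Notation.* We take $\mu=0$ (see Section 4.2). We take $k$ to be an integer, since rounding it down leaves the class unchanged. The $n\times p$ data matrix is $\mathbf X$, with columns $\mathbf X_l$ and submatrices $\mathbf X_T$. The coordinate vectors are $e_l$, and $\mathbb R^T$ is the space of vectors supported on $T$. We write $\|\cdot\|$ for the Euclidean and spectral norms, and
$$
\langle u,v\rangle_\Sigma=u^\top\Sigma v,\qquad \langle u,v\rangle_n=(\mathbf Xu)^\top(\mathbf Xv)/n,
$$
with associated (semi)norms $\|\cdot\|_\Sigma$ and $\|\cdot\|_n$. The constant $C$ depends only on $M$ and $\varepsilon$, and may change from line to line.

## 2. Estimators and statistical inference

### 2.1. Methodology

Let $A=\{i,j\}$. When $i=j$, any two-element set containing $i$ may also be used. Put $\Theta=(\theta_{aa'})=\Omega_{A,A}^{-1}$, whose eigenvalues lie in $[1/M,M]$. Let $w_a$, $a\in A$, be the columns of $W=\Omega_{\cdot,A}\Theta$. The vector $w_a$ agrees with $e_a$ on $A$, and we denote its restriction to $A^c$ by $-\beta_a$. Each $\beta_a$ is supported on
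$$
S=\{l\in A^c:\ \omega_{la}\ne0\text{ for some }a\in A\},\qquad |S|\le2k.
$$
Since $\Sigma W=I_{\cdot,A}\Theta$, we have
$$
\langle w_a,w_{a'}\rangle_\Sigma=\theta_{aa'},\qquad \langle w_a,h\rangle_\Sigma=0\quad\text{whenever }h_A=0. \tag{6}
$$
Hence in the regressions $\mathbf X_a=\mathbf X_{A^c}\beta_a+\boldsymbol\epsilon_a$, where $\boldsymbol\epsilon_a=\mathbf Xw_a$, the noise matrix $\mathbf XW$ has i.i.d. $\mathcal N(0,\Theta)$ rows and is independent of $\mathbf X_{A^c}$. If the $\beta_a$ were known, we could use the oracle estimator $\Theta^{\rm ora}$ with entries $\theta^{\rm ora}_{aa'}=\langle w_a,w_{a'}\rangle_n$.

Given estimates $\hat\beta_a$, let $\hat w_a$ equal $e_a$ on $A$ and $-\hat\beta_a$ on $A^c$, so that $\mathbf X\hat w_a$ is the residual vector. The estimator of Ren et al. (2015) is
$$
\hat\Omega_{A,A}=(\hat\omega_{aa'})=\hat\Theta^{-1},\qquad \hat\theta_{aa'}=\langle\hat w_a,\hat w_{a'}\rangle_n. \tag{7}
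$$
We set $\hat\Omega_{A,A}=I$ if $\hat\Theta$ is singular.

The scaled lasso uses the loss $\|\mathbf X_a-\mathbf X_{A^c}b\|^2/(2n\sigma)+\sigma/2$ with a weighted $\ell_1$ penalty. Minimizing over $\sigma>0$ puts it in the square-root form of Belloni, Chernozhukov and Wang (2011):
$$
\hat\beta_a\in\arg\min_b\Big\{\frac{\|\mathbf X_a-\mathbf X_{A^c}b\|}{\sqrt n}+\lambda\sum_{l\in A^c}\frac{\|\mathbf X_l\|}{\sqrt n}|b_l|\Big\},\qquad \lambda=(1+\varepsilon)\sqrt{\frac{2\delta\log p}{n}}. \tag{8}
$$
Let $\hat S_a$ be the support of this minimizer. The least squares refit is
$$
\hat\beta_a\in\arg\min\big\{\|\mathbf X_a-\mathbf X_{A^c}b\|:\ \operatorname{supp}(b)\subseteq\hat S_a\big\}. \tag{9}
$$
All results hold for any measurable choice of minimizers.

### 2.2. Statistical inference

The upper bounds in Theorem 1 follow from a comparison with the oracle estimator.

**Theorem 2.** *There are positive constants $c_0,c,C$, depending only on $M$ and $\varepsilon$, with the following property. Let $p\ge9$, $1\le k\le c_0n/\log p$ and $\Omega\in\mathcal G_0(M,k)$. For every $\delta\ge1$ and $t>0$, outside an event of probability at most*
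$$
\frac{2p^{1-\delta}}{\sqrt{\pi\log p}}\,1\{p>k\}+2e^{-t}+2e^{-cn}, \tag{10}
$$
*both versions of the estimator satisfy*
$$
\lambda_{\min}(\hat\Theta)\ge\frac1{2M},\qquad \|\hat\Theta-\Theta^{\rm ora}\|\le C\,\frac{\delta k\log p+t}{n}. \tag{11}
$$

**Remark 1.** The indicator in (10) lets us treat bounded $p$. The constants do not depend on $\delta$, and this is what removes the assumption $n=O(p^\xi)$.

### 2.3. Lower bound

**Theorem 3.** *Suppose that (1) holds with $\nu>2$ and an arbitrary constant $c_0>0$. Then (2) holds with $\epsilon_0$ depending only on $M$, $\nu$ and $c_0$.*

The proof compares the identity with the precision matrices defined by
$$
z^\top\Omega_uz=\|z-(v^\top z)u\|^2+t(v^\top z)^2,\qquad v=(e_1+e_2)/\sqrt2, \tag{12}
$$
where $u$ is sparse and $u_1=u_2=0$. Under $\Omega_u$, the coordinates $Z_l$ with $l\ge3$ are independent $\mathcal N(u_l\,v^\top Z,1)$ variables given $(Z_1,Z_2)$. Both $\omega_{11}$ and $\omega_{12}$ move by $(t+\|u\|^2)/2$. The two summands give the two terms of $\psi_n$.

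## 3. Regression on sparse vectors

Define
$$
\eta_m=\max_{1\le|\operatorname{supp}(v)|\le m}\Big|\frac{\|v\|_n^2}{\|v\|_\Sigma^2}-1\Big|. \tag{13}
$$
The norm of a symmetric bilinear form equals that of its quadratic form. Therefore, whenever $u$ and $v$ are supported on a common set of size at most $m$,
$$
|\langle u,v\rangle_n-\langle u,v\rangle_\Sigma|\le\eta_m\|u\|_\Sigma\|v\|_\Sigma. \tag{14}
$$

**Lemma 1.** *If $p\ge9$ and $0<x\le1$, then $\mathbb P\{\eta_m\ge x\}\le2\exp(2m\log p-nx^2/32)$.*

The next two results are deterministic. The first bounds the size of the selected model.

**Proposition 1.** *Let $y=\widetilde X\gamma+\boldsymbol\epsilon$, where $\operatorname{supp}(\gamma)\subseteq S$ and $|S|\le s$. Let $\lambda>0$, $0<\alpha<1$ and $\kappa\ge1$, and let $m>(1+4\kappa^2/\alpha^2)s$ be an integer. Put $\mathcal B=\{b:|S\cup\operatorname{supp}(b)|\le m\}$, and assume that*

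(a) *$\widetilde X_T^\top\widetilde X_T$ is nonsingular with condition number at most $\kappa$ whenever $|T|=m$;*

(b) *$\|\widetilde X^\top\boldsymbol\epsilon\|_\infty<(1-\alpha)\lambda\|y-\widetilde Xb\|$ for all $b\in\mathcal B$.*

*Then every global minimizer $\hat b$ of $Q(b)=\|y-\widetilde Xb\|+\lambda\|b\|_1$ satisfies $|S\cup\operatorname{supp}(\hat b)|<m$.*

Condition (b) concerns only sparse fits, whose residuals cannot be much smaller than the noise. It can therefore be checked without first proving that the estimated noise level is consistent.

The second result says that a small model has a second-order error.

**Proposition 2.** *In the setting of Section 2.1, suppose that $U=A\cup S\cup\bigcup_{a\in A}\hat S_a$ has at most $m$ elements and that $\eta_m\le1/2$. Then, for both (8) and (9),*
$$
\lambda_{\min}(\hat\Theta)\ge\frac1{2M},\qquad \|\hat\Theta-\Theta^{\rm ora}\|\le C(\eta_m^2+k\lambda^2).
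$$

## 4. Discussion

### 4.1. Related works

The estimators and the comparison with $\Theta^{\rm ora}$ are those of Ren et al. (2015). Their regression theory also covers smaller penalty levels and latent variable models. We do not revisit these topics or their applications to support recovery. Their capped-$\ell_1$ class is treated in Remark 2. Janková and van de Geer (2018) give a brief derivation of asymptotic normality for a different, de-biased estimator, taking $\ell_1$ oracle inequalities as an input.

The plan of bounding the model size first and the error afterwards is due to Zhang and Huang (2008), for the lasso with a fixed penalty. Sharper size bounds in terms of sparse condition numbers appear in Zhang (2010) and Bellec and Zhang (2019, Section 7.1). Our inequality (18) is a crude form of their counting argument. Foucart, Tadmor and Zhong (2020) and Foucart (2022) obtain related bounds under restricted isometry conditions, and the latter includes the square-root lasso.

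The difficulty in any such argument is that sparse eigenvalues apply only to a model already known to be small. The usual remedies are to follow the solution path or to establish an error bound first. The cardinality constraint in Proposition 1 replaces both, and we are not aware of its earlier use for this purpose. Certifying a restricted minimizer by strict dual feasibility is the primal–dual witness idea of Wainwright (2009), where the restriction is to the true support. Lemma 1 is the usual covering proof of restricted isometry; see Baraniuk et al. (2008).

For the lower bound, the idea of hiding $k-2$ weak edges at random positions comes from Ren et al. (2015). Second moment calculations for sparse mixtures, including priors with one nonzero coordinate per block, are standard. For closely related calculations see Baraud (2002), Cai and Guo (2017) and Collier, Comminges and Tsybakov (2017). The parametrization (12) makes the problem conditionally one of estimating the squared norm of a sparse normal mean, as studied in the last of these papers.

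### 4.2. Unknown mean

As Ren et al. (2015) observe, an unknown mean can be removed by a rotation. Multiply $\mathbf X$ by an $(n-1)\times n$ matrix whose rows are orthonormal and orthogonal to $(1,\dots,1)$. The result has i.i.d. $\mathcal N_p(0,\Sigma)$ rows, so the upper bounds apply with $n-1$ observations. The lower bound already holds when $\mu=0$ is known.

## 5. Proof of Theorem 3

By permuting coordinates, we may assume that $(i,j)$ is $(1,1)$ or $(1,2)$.

*Step 1: The parameter set.* Choose $\tau\in(0,1)$ so small that
$$
2\tau\le1-2/\nu,\qquad 2\sqrt{c_0\tau}+c_0\tau+\tau\le1-1/M. \tag{15}
$$
Let $t=\tau/\sqrt n$ and $q=\lfloor p/k\rfloor\ge p/(2k)$. Since $(k-2)q\le p-2$, we can fix $k-2$ disjoint blocks of size $q$ in $\{3,\dots,p\}$. Let $\mathcal U$ consist of the vectors that equal $\sqrt{\tau(\log p)/n}$ at exactly one position in each block and vanish elsewhere. For $u\in\mathcal U$ we have $\|u\|^2\le c_0\tau\le1/4$, and (12) reads
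$$
\Omega_u=I-uv^\top-vu^\top+(t+\|u\|^2)vv^\top .
$$
The first two columns have $k$ nonzero entries each, and the others have at most three. By (15),
$$
\|\Omega_u-I\|\le2\|u\|+\|u\|^2+t\le1-1/M.
$$
As $2-1/M\le M$, the identity and all the $\Omega_u$ belong to $\mathcal G_0(M,k)$. Their $(i,j)$ entries differ by
$$
\Delta=\frac{t+\|u\|^2}{2}=\frac\tau2\Big(\frac1{\sqrt n}+\frac{(k-2)\log p}{n}\Big)\ge\frac{\tau\psi_n}{6}.
$$

*Step 2: The second moment.* Write $\mathbb P_0$ and $\mathbb P_u$ for the laws of the sample under $I$ and $\Omega_u$. By (12), $\Omega_u=B^\top(I+tvv^\top)B$ with $B=I-uv^\top$ unit triangular, so $\det\Omega_u=1+t$. With $y=v^\top z$, the likelihood ratio of one observation is therefore
$$
\ell_u(z)=\sqrt{1+t}\,\exp\{y\,u^\top z-(t+\|u\|^2)y^2/2\}.
$$
Under $\mathbb P_0$, the variables $y,z_3,\dots,z_p$ are independent standard normal. Let $u,u'\in\mathcal U$ and $x=u^\top u'\in[0,1/4]$. Integrating first over $z_3,\dots,z_p$ gives
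$$
\mathbb E_0\,\ell_u\ell_{u'}=(1+t)\,\mathbb E_0\,e^{(x-t)y^2}=\Big(1+\frac{t^2+2x}{1+2t-2x}\Big)^{1/2}\le e^{t^2+2x}.
$$

Let $\bar{\mathbb P}$ be the average of the $\mathbb P_u$. For independent uniform $u,u'\in\mathcal U$, we have $n\,u^\top u'=\tau J\log p$ with $J\sim\mathrm{Binomial}(k-2,1/q)$. Hence
$$
\mathbb E_0\Big(\frac{d\bar{\mathbb P}}{d\mathbb P_0}\Big)^2\le e^{nt^2}\,\mathbb E\,p^{2\tau J}\le e\Big(1+\frac{p^{2\tau}}q\Big)^{k}\le\exp(1+2k^2p^{2\tau-1})\le e^3. \tag{16}
$$
The last step uses $k^2\le p^{2/\nu}$ and (15).

*Step 3: Le Cam's argument.* Given any estimator, let $D=\{|\hat\omega_{ij}-I_{ij}|\ge\Delta/2\}$. If $\mathbb P_0(D)\ge1/(4e^3)$, the error is at least $\Delta/2$ with that probability under $\Omega=I$. Otherwise, (16) and the Cauchy–Schwarz inequality give $\bar{\mathbb P}(D)\le1/2$. Then $\mathbb P_u(D^c)\ge1/2$ for some $u$, and on $D^c$ the error under $\Omega_u$ exceeds $\Delta/2$. Thus (2) holds with $\epsilon_0=\min\{\tau/12,\,1/(4e^3)\}$. ∎

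## 6. Proofs of the upper bounds

### 6.1. Proof of Lemma 1

We use two standard facts.

- For $0<x<1$, $\mathbb P\{|\chi^2_n/n-1|\ge x\}\le2e^{-nx^2/8}$ [Wainwright (2019), Example 2.11].
- The unit sphere of an $m$-dimensional Euclidean space has a $1/4$-net of at most $9^m$ points. The maximum modulus of a quadratic form on such a net is at least half of its maximum modulus on the sphere [Vershynin (2012), Lemmas 5.2 and 5.4].

We may assume $m\le p$. Take such a net, for the norm $\|\cdot\|_\Sigma$, in each space $\mathbb R^T$ with $|T|=m$. This gives at most $(9p)^m\le p^{2m}$ points. If $\eta_m\ge x$, then $|\|v\|_n^2-1|\ge x/2$ at one of them. Since $n\|v\|_n^2\sim\chi_n^2$ at each point, a union bound completes the proof. ∎

### 6.2. Proof of Proposition 1

The set $\mathcal B$ is closed and $Q$ is continuous and coercive, so $Q$ has a minimizer $\tilde b$ over $\mathcal B$. Its residual $r=y-\widetilde X\tilde b$ is nonzero by (b). Put
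$$
z=\frac{\widetilde X^\top r}{\lambda\|r\|},\qquad T_0=S\cup\operatorname{supp}(\tilde b),\qquad E=S\cup\{l:|z_l|\ge1\}.
$$
The gradient of $\|y-\widetilde Xb\|$ at $\tilde b$ is $-\lambda z$. If $T\supseteq T_0$ and $|T|\le m$, then $\tilde b$ minimizes $Q$ over $\mathbb R^T\subseteq\mathcal B$. Hence
$$
|z_l|\le1\quad\text{and}\quad z_l\tilde b_l=|\tilde b_l|\qquad\text{for all }l\in T. \tag{17}
$$
Taking $T=T_0$ shows that $T_0\subseteq E$.

*Step 1: $|E|<m$.* Otherwise we can choose $T$ with $T_0\subseteq T\subseteq E$ and $|T|=m$. Let
$$
G=\widetilde X_T^\top\widetilde X_T,\qquad h=\frac{(\tilde b-\gamma)_T}{\lambda\|r\|},\qquad g=\frac{\widetilde X_T^\top(\boldsymbol\epsilon-r)}{\lambda\|r\|}=Gh.
$$
By (b), $|g_l+z_l|\le1-\alpha$ for $l\in T$. For $l\in S$, this and (17) give $|g_l|\le2$. For $l\in T\setminus S$, we have $|z_l|=1$ and $z_lh_l\ge0$, so $|g_l|\ge\alpha$ and $g_lh_l\le0$. In particular $\|g\|\ge\alpha\sqrt{m-s}>0$, and so $h\ne0$. By (a),
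$$
\kappa^{-1}\|g\|\,\|h\|\le\lambda_{\min}(G)\|h\|^2\le h^\top Gh\le\sum_{l\in S}g_lh_l\le2\sqrt s\,\|h\|. \tag{18}
$$
Thus $\alpha\sqrt{m-s}\le2\kappa\sqrt s$, contrary to the choice of $m$.

*Step 2: Removing the constraint.* By Step 1, (17) applies with $T=E$. So $|z_l|\le1$ for all $l$, with strict inequality outside $E$. By convexity and $z^\top\tilde b=\|\tilde b\|_1$, every vector $b$ satisfies
$$
Q(b)\ge\|r\|-\lambda z^\top(b-\tilde b)+\lambda\|b\|_1\ge Q(\tilde b)+\lambda\sum_l(1-|z_l|)|b_l|.
$$
Every global minimizer is therefore supported on $E$, which contains $S$ and has fewer than $m$ elements. ∎

### 6.3. Proof of Proposition 2

Write $\eta=\eta_m$, $\rho=\eta+\lambda\sqrt k$ and $h_a=\hat w_a-w_a$. The vectors $w_a$ and $\hat w_a$ are supported on $U$, so (14) applies to their linear combinations.

For $x\in\mathbb R^A$, the vector $v=\sum_ax_a\hat w_a$ agrees with $x$ on $A$. Hence
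$$
x^\top\hat\Theta x=\|v\|_n^2\ge\tfrac12\|v\|_\Sigma^2\ge\|x\|^2/(2M),
$$
which is the first claim.

Since $h_{a'}$ vanishes on $A$, (6) and (14) give $|\langle w_a,h_{a'}\rangle_n|\le\sqrt M\,\eta\|h_{a'}\|_\Sigma$. Expanding (7), we obtain
$$
\big|\hat\theta_{aa'}-\theta^{\rm ora}_{aa'}-\langle h_a,h_{a'}\rangle_n\big|\le\sqrt M\,\eta\,(\|h_a\|_\Sigma+\|h_{a'}\|_\Sigma). \tag{19}
$$
Also $|\langle h_a,h_{a'}\rangle_n|\le\frac32\|h_a\|_\Sigma\|h_{a'}\|_\Sigma$, so it suffices to prove $\|h_a\|_\Sigma\le C\rho$. Taking $a'=a$ in (19) gives
$$
\tfrac12\|h_a\|_\Sigma^2\le\hat\theta_{aa}-\theta_{aa}^{\rm ora}+2\sqrt M\,\rho\,\|h_a\|_\Sigma. \tag{20}
$$

Consider the scaled lasso. The numbers $\|e_l\|_n$ and $\|w_a\|_n$ are at most $\sqrt{2M}$. Comparison with $b=0$ in (8) gives $\|\hat w_a\|_n\le\|e_a\|_n\le\sqrt{2M}$. Comparison with $b=\beta_a$ gives
$$
\|\hat w_a\|_n-\|w_a\|_n\le\lambda\sum_{l\in S}\|e_l\|_n|(h_a)_l|\le2M\lambda\sqrt k\,\|h_a\|_\Sigma.
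$$
Multiplying by $\|\hat w_a\|_n+\|w_a\|_n$ yields $\hat\theta_{aa}-\theta^{\rm ora}_{aa}\le C\rho\|h_a\|_\Sigma$. Now (20) gives $\|h_a\|_\Sigma\le C\rho$, and hence $\hat\theta_{aa}-\theta^{\rm ora}_{aa}\le C\rho^2$.

Refitting cannot increase $\hat\theta_{aa}$, so the last inequality also holds for (9). Then (20) gives $\|h_a\|_\Sigma\le C\rho$ for the refit as well. ∎

### 6.4. Proof of Theorem 2

Choose $\alpha\in(0,1/2]$ with $(1-\alpha)^2(1+\varepsilon)\ge1$. Let $\kappa=9M^4$, fix an integer $L>2+8\kappa^2/\alpha^2$, and set $m=Lk$, $c=\alpha^2/64$ and $c_0=c/(4L)$. By Lemma 1, outside an event of probability at most $2e^{-cn}+2e^{-t}$,
$$
\eta_{2m}^2\le\min\{\alpha^2,\ 32(4m\log p+t)/n\}. \tag{21}
$$
It suffices to show that $|S\cup\hat S_a|<m$ for each $a\in A$. For then $|U|\le2m$, and Proposition 2, with $2m$ in place of $m$, gives (11).

This size bound is trivial if $p\le k$. Suppose $p>k$, and let $\widetilde X$ have columns $\mathbf X_l/\|\mathbf X_l\|$, $l\in A^c$. Given $\widetilde X$, each coordinate of $\widetilde X^\top\boldsymbol\epsilon_a$ is $\mathcal N(0,\theta_{aa})$. By the normal tail bound, outside an event of probability at most $2p^{1-\delta}/\sqrt{\pi\log p}$,
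$$
\|\widetilde X^\top\boldsymbol\epsilon_a\|_\infty<\sqrt{2\delta\theta_{aa}\log p}\le(1-\alpha)^2\lambda\sqrt{n\theta_{aa}}\qquad\text{for all }a\in A. \tag{22}
$$

After rescaling the coefficients, (8) is the problem in Proposition 1 with $y=\mathbf X_a$, $\boldsymbol\epsilon=\boldsymbol\epsilon_a$ and $s=2k$. We check its two conditions under (21) and (22).

(a) For $|T|=m$, the eigenvalues and diagonal entries of $\mathbf X_T^\top\mathbf X_T/n$ lie in $[1/(2M),3M/2]$. So the eigenvalues of $\widetilde X_T^\top\widetilde X_T$ lie in $[1/(3M^2),3M^2]$.

(b) For $b\in\mathcal B$, we have $y-\widetilde Xb=\mathbf Xv$, where $v$ has at most $m+1$ nonzero entries and agrees with $w_a$ on $A$. By (6), $\|v\|_\Sigma^2\ge\theta_{aa}$. Hence $\|y-\widetilde Xb\|\ge(1-\alpha)\sqrt{n\theta_{aa}}$, and (22) gives the condition.

Proposition 1 now gives $|S\cup\hat S_a|<m$. ∎

### 6.5. Proof of Theorem 1

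Note that (1) implies $p>9$. Theorem 3 gives (2), and the lower bound in (3) follows by Markov's inequality.

Each $\theta^{\rm ora}_{aa'}$ has mean $\theta_{aa'}$ and variance at most $2M^2/n$, so $\mathbb E\|\Theta^{\rm ora}-\Theta\|\le3M/\sqrt n$. When $\lambda_{\min}(\hat\Theta)\ge1/(2M)$, we have
$$
\hat\Omega_{A,A}-\Omega_{A,A}=-\hat\Omega_{A,A}(\hat\Theta-\Theta)\Omega_{A,A},\qquad \|\hat\Omega_{A,A}-\Omega_{A,A}\|\le2M^2\|\hat\Theta-\Theta\|. \tag{23}
$$

*The rate (4).* Fix an integer $t\ge9$. If $p>t$, apply Theorem 2 directly. If $p\le t$, apply it with $k$ replaced by $t$. This is allowed once $c_0n\ge t\log t$, and it removes the first term of (10). In both cases, with probability at least $1-2(\pi\log t)^{-1/2}-2e^{-t}-2e^{-cn}$, (23) holds and $\|\hat\Theta-\Theta^{\rm ora}\|\le C\delta t\,n^{-1}k\log p$. As $t$ is arbitrary, (23) holds with probability tending to one, and
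$$
\|\hat\Theta-\Theta^{\rm ora}\|=O_P(n^{-1}k\log p),\qquad \|\hat\Omega_{A,A}-\Omega_{A,A}\|=O_P(\psi_n), \tag{24}
$$
uniformly in $A$ and $\Omega$. This proves (4).

*Efficiency (5).* Suppose $k=o(\sqrt n/\log p)$. The vectors $Y^{(l)}=\Omega_{A,A}W^\top X^{(l)}$ are i.i.d. $\mathcal N(0,\Omega_{A,A})$. By (23) and (24),
$$
\sqrt n(\hat\omega_{ij}-\omega_{ij})=-\frac1{\sqrt n}\sum_{l=1}^n\big(Y_i^{(l)}Y_j^{(l)}-\omega_{ij}\big)+o_P(1).
$$
The summands are centered, with variance $1/F_{ij}\ge M^{-2}$ and third absolute moment at most $C$. Lyapunov's central limit theorem therefore applies along every sequence of parameters. Also $\hat F_{ij}/F_{ij}\to1$ in probability by (24). Slutsky's lemma gives (5).

*The upper bound in (3).* Use the estimator with $\delta=1+(\log n)/\log p$, and let $\tilde\omega_{ij}$ be the nearest point of $[-M,M]$ to $\hat\omega_{ij}$. This truncation does not increase the error and bounds it by $2M$. With $t=\log n$, the probability (10) is at most $C/n$. By (11) and (23),
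$$
\mathbb E|\tilde\omega_{ij}-\omega_{ij}|\le C\Big(\frac{k\log p+k\log n}{n}+\frac1{\sqrt n}\Big).
$$
Finally, $k\log n=2k\log k+2k\log(\sqrt n/k)\le2k\log p+2\sqrt n$. The risk is therefore at most $C\psi_n$. ∎

**Remark 2.** Theorem 2, and hence Theorem 1(ii), remains true when column sparsity is relaxed to the capped-$\ell_1$ condition $\max_j\sum_i\min\{1,|\omega_{ij}|/\lambda\}\le k$. Take $S=\{l\in A^c:\max_{a\in A}|\omega_{la}|>\lambda\}$, so that $|S|\le2k$, and let $f_a$ be the part of $w_a$ outside $A\cup S$. Then $\|f_a\|_\infty\le2M\lambda$ and $\|f_a\|_1\le2Mk\lambda$, so $\|f_a\|\le2M\lambda\sqrt k$. Three changes are needed.

1. Take the maximum in (13) over the nonzero vectors of the spaces $\mathbb R^T+\operatorname{span}\{w_a:a\in A\}$, $|T|\le m$. Lemma 1 then holds with $m+1$ in place of $m$ on the right.
2. In Section 6.3, the comparison with $\beta_a$ gains the term $\lambda\sqrt{2M}\|f_a\|_1\le C\rho^2$. Inequality (20) still gives $\|h_a\|_\Sigma\le C\rho$.
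3. In Section 6.2, the model becomes $y=\widetilde X\gamma+\boldsymbol\epsilon_a-\mathbf Xf_a$ with $\gamma$ supported on $S$. Thus $g=Gh+d$, where $d=\widetilde X_T^\top\mathbf Xf_a/(\lambda\|r\|)$ has norm at most $6M^3\sqrt k$ under (21). The argument for (18) gives $\|Gh\|\le\kappa(2\sqrt s+\|d\|)$. Hence $\alpha\sqrt{m-s}\le2\kappa(\sqrt s+\|d\|)$, which is again a contradiction once the constant $L$ is large enough.
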